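\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\newcommand{\Lin}{\mathcal L^{\mathrm{in}}}
\newcommand{\Lout}{\mathcal L^{\mathrm{out}}}
\newcommand{\Xlin}{X_{\mathrm{lin}}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[A short proof of the gluing theorem for building blocks]{A short proof of the gluing theorem for building blocks with quasi-transverse boundary}
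\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulet's gluing theorem produces an Anosov flow on a closed 3-manifold from a filled building block and a strongly quasi-transverse gluing map. We give a short proof of the full statement. The map which follows orbits across the block is written in cross form, where making it hyperbolic amounts to flattening two bounded functions on the plane. A weighted metric lets the same argument work up to the periodic orbits of the boundary, and one Lyapunov inequality then gives the Anosov property. The proof needs no Markov partition, no invariant foliation of the block and no bound on the distortion of holonomies. It changes the vector field only near the periodic orbits of the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An Anosov flow on a toroidal 3-manifold can be studied by cutting it along tori. Barbot and Fenley \cite{BF} showed that the natural position for these tori is \emph{quasi-transverse}: the flow crosses them everywhere except along finitely many periodic orbits. This paper concerns the opposite operation, in which pieces with quasi-transverse boundary are assembled into an Anosov flow.

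\subsection*{Previous gluing constructions}
\begin{itemize}
\item The first examples obtained by cutting and pasting are due to Franks and Williams \cite{FW}, Handel and Thurston \cite{HT}, and Bonatti and Langevin \cite{BL}.
\item B\'eguin, Bonatti and Yu \cite{BBY} proved a general gluing theorem for pieces with transverse boundary which contain no attractor and no repeller.
\item Paulet \cite{Pau} extended it to quasi-transverse boundaries, and allowed attractors and repellers.
\item Hozoori \cite{Hoz} recently gave a contact geometric proof for smooth oriented pieces with transverse boundary. It leaves the vector field unchanged, which answers \cite[Question~1.4]{BBY}. Pinsky and Salmoiraghi \cite{PS} glue pieces with quasi-transverse boundary that carry a bicontact structure of a special type.
\end{itemize}

\subsection*{The Gluing Theorem}
We reprove the main theorem of \cite{Pau}, of which we know no other proof in full generality. The terms are defined in Section~\ref{s:prelim}.

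\begin{thmintro}[Paulet]\label{t:main}
If $\varphi$ is a strongly quasi-transverse gluing map of a filled building block $(P,X)$, then $(P,X,\varphi)$ is strongly isotopic to a triple $(P_1,X_1,\varphi_1)$ for which the vector field induced by $X_1$ on $P_1/\varphi_1$ is Anosov.
\end{thmintro}

The proof gives a little more: one can take $P_1=P$, and $X_1=X$ outside any prescribed neighborhood of the periodic orbits of the boundary.

\subsection*{Comparison with earlier proofs}
The proofs in \cite{BBY,Pau} make the dynamics affine on a Markov partition and extend the invariant laminations to invariant foliations. They bound the distortion of the holonomies of these foliations, and then stretch the gluing map along each foliation in turn. Invariant completions and distortion bounds are also used in \cite{Hoz}. In \cite{Pau} the stretching has to stop short of the boundary orbits, which leads to an analysis of cone fields with three parameters and many cases. Two devices replace all of this.

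\begin{itemize}
\item \emph{The cross form.} The crossing map of the block sends a strip to a strip, say $(a,b)\mapsto(a',b')$ with $a,a'\in\R$ and $b,b'\in(0,1)$. We express $b$ and $b'$ as functions of $(a,a')$. Hyperbolicity means that these two functions have small derivatives. They are bounded and defined on a plane, so there is room to flatten them, independently of each other.
\item \emph{A weighted metric.} At distance $d$ from a boundary orbit we divide the transverse metric by $d\,|\log d|$. This weight is large enough to make the strips infinitely long, and small enough for all long crossings to remain hyperbolic. The boundary orbits then require no separate case.
\end{itemize}

Several ingredients are borrowed. Correcting the gluing map in finitely many strips is the idea of \cite{BBY}. The normal form at the boundary orbits, the use of leaves as coordinates there, and the adjustment by Dehn twists come from \cite{Pau}, although we reach the normal form differently. Cross forms go back to Shilnikov \cite{Shi}; see also \cite{PY}. That a twist of the right sign preserves transversality is familiar from \cite{HT,Goo}. We detect hyperbolicity by Lyapunov forms \cite{Lew} and by the absence of bounded orbits \cite{SS,Man}. No result of \cite{BBY,Pau,Hoz} is used.

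\subsection*{Structure of the paper}
Section~\ref{s:prelim} contains the definitions and the classical facts we need. Section~\ref{s:normal} normalizes the triple near the boundary orbits. If there are none, only Step~1 of Lemma~\ref{l:twist} is needed from it. Section~\ref{s:cross} introduces the weighted metric and treats long crossings. Section~\ref{s:spread} makes all crossings hyperbolic, and Section~\ref{s:proof} proves Theorem~\ref{t:main}.

\section{Preliminaries: blocks, hyperbolic sets and laminations}\label{s:prelim}

\subsection{Building blocks and strong isotopy}
The definitions are those of \cite{Pau}. Let $P$ be a compact smooth 3-manifold with boundary, possibly disconnected or non-orientable, and let $X$ be a $C^1$ vector field on a slightly larger manifold, with flow $X^t$. Diffeomorphisms are of class $C^1$. Hyperbolic sets always have one-dimensional strong stable and strong unstable bundles.

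\begin{defi}[Building block]
The pair $(P,X)$ is a \emph{building block} if:
\begin{enumerate}
\item the set $\Lambda$ of points whose whole orbit lies in $P$ is hyperbolic;
\item $X$ is transverse to $\partial P$ except along a finite union $\cO_*$ of periodic orbits, the \emph{boundary orbits};
\item each boundary orbit is two-sided in $\partial P$, and its two local sides lie in opposite quadrants among the four cut out by its local stable and unstable manifolds.
\end{enumerate}
\end{defi}

Write $\partial P\ssm\cO_*=\Pin\sqcup\Pout$, where $X$ points inward on $\Pin$ and outward on $\Pout$. Let $\cW^s$ and $\cW^u$ be the sets of points whose forward, respectively backward, orbit stays in $P$. Put $\Lin=\cW^s\cap\Pin$, $\Lout=\cW^u\cap\Pout$ and $\cL=\Lin\cup\cO_*\cup\Lout$.

The block is \emph{filled} if each component of $\partial P\ssm\cL$ is a \emph{strip}: an open disc whose accessible boundary consists of two non-compact leaves, asymptotic at both ends. We use only the following consequence.
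\begin{itemize}
\item[(F)] The components of $\partial P\ssm\cL$ are discs, and both $\Lin$ and $\Lout$ accumulate on every boundary orbit.
\end{itemize}

\begin{defi}[Gluing map]
A \emph{gluing map} is a $C^1$ involution $\varphi$ of $\partial P$ which matches the components of $\partial P$ in pairs, exchanges $\Pout$ and $\Pin$, and preserves $\cO_*$ with its orientation. Two laminations of a surface are \emph{strongly transverse} if they are transverse and the closure of each complementary region of their union is a compact rectangle, with sides alternately in one and in the other. The map $\varphi$ is \emph{strongly quasi-transverse} if $\Lin$ and $\varphi(\Lout)$ are strongly transverse in $\Pin$.
\end{defi}

\begin{defi}[Strong isotopy]
Let $(P,X_t)$, $t\in[0,1]$, be a $C^1$-continuous path of blocks with the same $\cO_*$, $\Pin$ and $\Pout$. Let $\phi_0,\phi_1\colon\Pout\to\Pin$ be diffeomorphisms. The pairs $(X_0,\phi_0)$ and $(X_1,\phi_1)$ \emph{have the same pattern} if there is an isotopy $h_t$ of $\partial P\ssm\cO_*$ through homeomorphisms, with $h_0=\mathrm{id}$, such that
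\[
h_t(\cL_0\ssm\cO_*)=\cL_t\ssm\cO_*,\qquad
h_1(\phi_0\Lout_0)=\phi_1\Lout_1,\qquad
h_1(\phi_0^{-1}\Lin_0)=\phi_1^{-1}\Lin_1 .
\]
If moreover the $\phi_i$ are restrictions of gluing maps $\varphi_i$ joined by a $C^1$-continuous path of gluing maps, the triples $(P,X_i,\varphi_i)$ are \emph{strongly isotopic}.
\end{defi}

The definition in \cite{Pau} also lets $P$ move, which we shall not need. As there, $h_t$ is only required to be continuous on $[0,1]\times(\partial P\ssm\cO_*)$. Both relations are transitive and preserve (F).

\subsection{Hyperbolic sets}
The flow acts linearly on the normal bundle $N=TP/\R X$. We write $X^t_*$ for this action and $\|\cdot\|$ for a $C^1$ Euclidean norm on $N$. Let $\tilde P$ be a compact set whose maximal invariant set $\Lambda$ is hyperbolic and lies in the interior of $\tilde P$. We use the following classical facts and their versions for reversed time; see \cite{HPS,FH} for stable manifolds and shadowing, and \cite{Lew} for Lyapunov forms.

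\begin{itemize}
\item[(H1)] \emph{Stable lamination.} The points whose forward orbit stays in $\tilde P$ form a lamination $\cW^s$ by weak stable manifolds, with continuous tangent planes. A vector of $N$ over $\cW^s$ is tangent to $\cW^s$ if and only if its forward orbit is bounded, and it then decays exponentially. A $C^1$ arc in $\cW^s$ which is everywhere tangent to the leaves lies in one leaf.
\item[(H2)] \emph{Lyapunov form.} Over a compact neighborhood $U$ of $\Lambda$ there is a $C^1$ field $Q$ of indefinite quadratic forms on $N$ whose derivative $\dot Q$ along the flow is positive definite. Over $\Lambda$, it can be taken as close as we like to $\|v^u\|^2-\|v^s\|^2$, for an adapted norm and the hyperbolic splitting $v=v^s+v^u$.
\item[(H3)] \emph{Persistence.} Let $J$ be a short arc transverse to $\cW^s$ at $p$. If a vector field $X'$ and an arc $J'$ are $C^1$-close to $X$ and $J$, then exactly one point of $J'$ has a forward $X'$-orbit which stays close, up to reparametrization, to the forward $X$-orbit of $p$. This point depends continuously on the data, and the thresholds are uniform on compact families of data.
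\end{itemize}

By compactness there is $T_0$ such that an orbit segment in $\tilde P$ lies in $U$, except perhaps during its first and last $T_0$ units of time. Hence, for $v\neq0$ over $\cW^s$,
\begin{equation}\label{e:Qtest}
v\text{ is tangent to }\cW^s\iff Q(X^t_*v)\le0\text{ for all }t\ge T_0 .
\end{equation}
Indeed, if $v$ decays then $Q$ increases to $0$. Conversely, if $Q$ stays non-positive then $\int^\infty\|X^t_*v\|^2dt$ is finite, so the forward orbit of $v$ is bounded.

The next criterion is a form of results of Sacker--Sell \cite{SS}, Ma\~n\'e \cite{Man} and Doering \cite{Doe}.

\begin{lem}\label{l:criterion}
Let $K$ be a compact invariant set of a nonsingular $C^1$ vector field $X$ on a 3-manifold. Suppose that no nonzero vector of $N|_K$ has a bounded orbit, and that each fiber contains a vector with unbounded forward orbit and a vector with unbounded backward orbit. Then $K$ is hyperbolic.
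\end{lem}

\begin{proof}
There is $C$ such that
\begin{equation}\label{e:max}
\|X^t_*v\|\le C(\|v\|+\|X^T_*v\|)\qquad(0\le t\le T).
\end{equation}
Otherwise there would be orbit segments whose largest vector has norm $1$ and whose end vectors tend to $0$. These unit vectors would accumulate on a vector with bounded orbit.

Let $E^s$ be the set of vectors with bounded forward orbit. They tend to $0$, since any limit vector has a bounded orbit. So \eqref{e:max} gives $\|X^t_*v\|\le C\|v\|$ on $E^s$ for $t\ge0$, and $E^s$ is closed. For the same reason $X^{t_n}_*v_n\to0$ whenever $v_n\in E^s$ are unit vectors and $t_n\to\infty$. The contraction of $E^s$ is thus uniform, hence exponential.

Given $p\in K$, choose $t_n\to\infty$ and vectors $u_n$ at $X^{t_n}(p)$ which converge to a vector with unbounded backward orbit. By \eqref{e:max}, the norm of $v_n=X^{-t_n}_*u_n$ tends to infinity, and any limit of $v_n/\|v_n\|$ lies in $E^s(p)$. So $E^s(p)\ne0$. The same holds for the set $E^u$ defined by reversing time, and $E^s\cap E^u=0$. Hence $N=E^s\oplus E^u$ is a hyperbolic splitting into lines.

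Finally, take a $C^1$ one-form $\omega$ with $\omega(X)=1$. Every tangent vector $v$ satisfies
\begin{equation}\label{e:omega}
\omega(X^T_*v)=\omega(v)+\int_0^Td\omega(X,X^t_*v)\,dt ,
\end{equation}
and the integrand is $O(\|X^t_*v\|)$. Each class in $E^s$ has a unique representative for which this expression tends to $0$ as $T\to\infty$, and it does so exponentially. These representatives form the strong stable bundle. The strong unstable bundle is obtained likewise.
\end{proof}

\subsection{Laminations on surfaces}
By a \emph{lamination} of a surface we mean one with $C^1$ leaves and continuous tangent lines, such that every $C^1$ arc contained in it and tangent to it lies in a leaf. Traces of $\cW^s$ and $\cW^u$ on transverse surfaces are laminations, by (H1). A \emph{foliation} is thus a uniquely integrable continuous line field. The Poincar\'e--Bendixson theorem applies to foliations, and it has two familiar consequences for a pair of transverse foliations. In a plane, two leaves meet at most once. A rectangle bounded by leaves is foliated as a product.

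The lines transverse to a given line form an interval. By Tietze's theorem, a line field on a closed set which is transverse to a given line field therefore extends to one with the same property.

\begin{lem}\label{l:foliate}
Let $e$ be a continuous line field on a surface, tangent to a lamination $\cK$ and transverse to the boundary. Then $\cK$ is contained in a foliation whose tangent lines approximate $e$ to within any prescribed positive continuous function.
\end{lem}

\begin{proof}
The path completion of the complement of $\cK$ is a $C^1$ surface bounded by sides of leaves and by parts of the original boundary. Give it a compatible smooth structure. Approximate $e$ on it by a smooth line field tangent to these leaves, with an error that tends to $0$ at infinity. Together with $T\cK$ this defines a continuous line field. An integral curve which meets the complement of $\cK$ cannot leave it, by uniqueness for smooth fields. The other integral curves lie in leaves of $\cK$.
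\end{proof}

\begin{lem}\label{l:hit}
Let $\cK$ be a lamination of a compact surface $\Sigma$ which meets every boundary circle, and suppose that the components of $\operatorname{int}\Sigma\ssm\cK$ are discs. If a foliation $\cF$ is tangent to $\partial\Sigma$ and transverse to $\cK$, then the arcs of $\cF$ which avoid $\cK$ have bounded length.
\end{lem}

\begin{proof}
Crossing $\cK$ is an open condition on a leaf. So if there were arbitrarily long such arcs, the leaves avoiding $\cK$ would form a non-empty compact set. It would miss $\partial\Sigma$, so some disc would contain a compact union of leaves. This contradicts the Poincar\'e--Bendixson theorem.
\end{proof}

We shall twice use the \emph{smoothed maximum} $\frac12(f+g+\mu(f-g))$ of two functions, where $\mu$ is smooth, $|\mu'|\le1$, and $\mu(t)=|t|$ for $|t|\ge1/8$. Its differential is a convex combination of $df$ and $dg$. The smoothed minimum is defined similarly.

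\section{Normalization}\label{s:normal}

\subsection{Statement}
Let $(P,X,\varphi)$ be as in Theorem~\ref{t:main}.

\begin{prop}\label{p:normal}
After a strong isotopy which changes $X$ only in a prescribed neighborhood of $\cO_*$, the following hold.
\begin{enumerate}
\item There are $\kappa>0$ and $C^2$ coordinates $(x,y,\theta)\in[-1,1]^2\times\R/\Z$ around each boundary orbit in which $P=\{y\ge x\}$ and $X$ equals
\[
\Xlin=\partial_\theta+\kappa(-x\partial_x+y\partial_y).
\]
Near $\cO_*$ the gluing map is $\varphi(x,x,\theta)=(-x,-x,\theta)$.
\item There are continuous line fields $e^s$ on $\Pin$ and $e^u$ on $\Pout$, tangent to $\Lin$ and $\Lout$, such that $\varphi_*e^u$ is transverse to $e^s$. As lines in $N$, they tend to $\R\partial_x$ and $\R\partial_y$ respectively at $\cO_*$.
\end{enumerate}
\end{prop}

\subsubsection*{Proof summary}
We use the flow to add a circle to each end of $\Pin$ and $\Pout$. In the resulting compact surfaces the laminations are transverse to the boundary, and $\varphi$ twists infinitely many times at each end. Lemma~\ref{l:twist} replaces this twisting by a standard one, after which transversality survives small perturbations. Lemma~\ref{l:linear} linearizes $X$ at the cost of such a perturbation. A second use of Lemma~\ref{l:twist} finishes the proof.

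\subsection{Compactifying the entrance and exit boundaries}\label{s:compact}
Let $\cO$ be a boundary orbit. Take a thin transverse annulus across each of its two local stable separatrices, and follow the orbits from there to similar annuli across the unstable separatrices. We obtain an arbitrarily small compact neighborhood of $\cO$. It is bounded by two entrance annuli and two exit annuli, all disjoint from $\partial P$, and by four \emph{side annuli} made of orbit segments, one in each quadrant. Let $V$ be the union of these neighborhoods, and put $\tilde P=P\cup V$.

Since $\partial P$ passes through opposite quadrants, exactly one entrance annulus $E^-$ and one exit annulus $E^+$ of $\cO$ lie in $P$. All crossings of $\partial P$ within a quadrant have the same direction. So each orbit segment in the quadrant of $\Pin$ crosses $\Pin$ once and ends on $E^+$, and each one in the quadrant of $\Pout$ starts on $E^-$ and crosses $\Pout$ once. An orbit which meets $V\ssm P$ leaves $\tilde P$ in the future or in the past, so the maximal invariant set of $\tilde P$ is $\Lambda$.

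The unstable separatrix cuts $E^+$ along a circle, and the flow identifies $\Pin\cap V$ with the part of $E^+$ on one side of it. Adding these circles to $\Pin$ gives a compact $C^1$ surface $\Sigma^+$, independent of $V$. The trace $\cL^+$ of $\cW^s$ on $\Sigma^+$ extends $\Lin$. It is transverse to $\partial\Sigma^+\subset\cW^u$, and it meets every boundary circle by (F). We define $\Sigma^-\supset\Pout$ and $\cL^-\supset\Lout$ in the same way from $E^-$.

A \emph{collar} is a system of $C^1$ coordinates $(\rho^\pm,\theta^\pm)\in[0,\rho_0)\times\R/\Z$ near a boundary circle of $\Sigma^\pm$, with $\theta^\pm$ oriented like the periodic orbit. A diffeomorphism $\phi\colon\Pout\to\Pin$ lets us regard both $\theta^+$ and $\theta^-$ as functions near each end of $\Pin$. We say that $\phi$ \emph{spirals} if at each end $\theta^+-\theta^-$ lifts to a real function tending to $+\infty$. This does not depend on the collars.

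The restriction of a gluing map $\varphi$ spirals. To see this, take an angular coordinate $\theta$ on $V$ with $X\theta>0$. The travel times from $\Pin$ to $E^+$ and from $E^-$ to $\Pout$ tend to infinity at $\cO_*$. Hence $\theta^+-\theta\to+\infty$ and $\theta^--\theta\to-\infty$. On the other hand $\theta\circ\varphi-\theta$ lifts to a bounded function, because $\varphi$ preserves the orientation of $\cO_*$.

\subsection{Normalization of the gluing map}

\begin{lem}\label{l:twist}
Let $(P,X)$ be a block satisfying \textup{(F)}. Suppose that $\phi\colon\Pout\to\Pin$ spirals, and that $\Lin$ and $\phi(\Lout)$ are strongly transverse. Fix collars and $\kappa>0$. Then there is a diffeomorphism $\phi'$, equal to $\phi$ outside an arbitrarily small neighborhood of the ends, such that:
\begin{enumerate}
\item $\phi'(\rho,\theta)=(\rho,\theta-\kappa^{-1}\log\rho)$ near each end;
\item there are continuous line fields $e^\pm$ on $\Sigma^\pm$, tangent to $\cL^\pm$ and transverse to the boundary, such that $\phi'_*e^-$ is transverse to $e^+$;
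\item $(X,\phi')$ and $(X,\phi)$ have the same pattern.
\end{enumerate}
At each end, $\phi'$ can be changed by any number of Dehn twists, of either sign, without losing these properties.
\end{lem}

\begin{proof}
Identify $\Pout$ with $\Pin$ by $\phi$. At each end choose half-leaves $\ell^\pm$ of $\cL^\pm$ which end on $\partial\Sigma^\pm$.

\step{Step 1: Two transverse foliations.}
On a path near an end which avoids $\ell^+\cup\ell^-$, both $\theta^+$ and $\theta^-$ have uniformly bounded oscillation. Since $\phi$ spirals, the complementary rectangles of $\cL^+\cup\cL^-$ which meet a given compact subset of $\Pin$ all stay in a compact subset.

Extend $T\cL^+$ over $\cL^-$ as a line field transverse to $\cL^-$, and then to a neighborhood of $\cL^+\cup\cL^-$ in $\Pin$. The rectangles not contained in this neighborhood form a locally finite family. On the boundary of each of them the field is tangent to two opposite sides and transverse to the other two. It has index zero, so its germ along the boundary extends to the rectangle. Lemma~\ref{l:foliate} now gives a foliation $\cF^+\supset\cL^+$ of $\Pin$ transverse to $\cL^-$. Extending $T\cL^-$ transversely to $\cF^+$ and using that lemma again, we get a foliation $\cF^-\supset\cL^-$ transverse to $\cF^+$.

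\step{Step 2: Coordinates at an end.}
In the universal cover of an annular neighborhood of the end, number the lifts $\ell^\pm_i$ so that $\theta^\pm-i$ is bounded on $\ell^\pm_i$, uniformly in $i$. Along $\ell^+_i$ the function $\theta^-$ tends to $-\infty$. So $\ell^+_i$ crosses $\ell^-_j$ whenever $i-j$ is large, and only once. These curves cut a neighborhood of the end into a grid of rectangles, each foliated as a product. Hence the foliations $\cF^\pm$ have continuous first integrals $\alpha^\pm$, equal to $i$ on $\ell^\pm_i$, which identify a neighborhood of the end with $\{\alpha^+-\alpha^-\ge k\}/\Z(1,1)$ for some $k$.

\step{Step 3: A circle transverse to both foliations.}
Let $\zeta^\pm$ be a vector field spanning $T\cF^\pm$ along which $\alpha^\mp$ increases. The function $D=\alpha^+-\alpha^-$ increases along $\zeta^-$ and decreases along $\zeta^+$. Choose a smooth vector field $\zeta$ which is everywhere a positive combination of $\zeta^+$ and $\zeta^-$, very close to $\zeta^-$ on $\{k\le D\le k+2\}$ and very close to $\zeta^+$ on $\{k+3\le D\le k+5\}$. By unique integrability its orbits follow the corresponding leaves closely in these two annuli. An orbit starting at level $k+1$ therefore reaches level $k+2$ before level $k$, and one starting at level $k+4$ reaches level $k+3$ before level $k+5$. Some forward orbit is thus trapped, and the Poincar\'e--Bendixson theorem gives a closed orbit $c$.

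Both $\alpha^+$ and $\alpha^-$ increase along $c$, so after reparametrizing $\alpha^-$ we have $c=\{\alpha^+=\alpha^-\}$. In other words:
\begin{itemize}
\item[$(*)$] Sending a point beyond $c$ to the two points where its leaves meet $c$, in the universal cover, defines a homeomorphism from the half-cylinder bounded by $c$ onto $\{\alpha^+\ge\alpha^-\}/\Z(1,1)$.
\end{itemize}
Let $C^\pm\subset\Sigma^\pm$ be the compact annulus between $c$ and $\partial\Sigma^\pm$. By taking $k$ large, we may assume that on $C^\pm$ we have $\rho^\pm<1/2$ and $d\rho^\pm\ne0$ along $\cL^\pm$.

\step{Step 4: Extending the collars up to $c$.}
On a thin annulus adjacent to $c$, on the side of the end, take a submersion $f$ onto $[-1,1]$ whose levels are circles transverse to $\cF^\pm$, with $c=\{f=1\}$. On this annulus replace $\rho^\pm$ by the smoothed maximum of $\rho^\pm$ and $f$. The new function has positive derivative along the leaves of $\cL^\pm$, oriented toward $c$. Its critical points therefore lie in finitely many components of $C^\pm\ssm\cL^\pm$. Each of these is a square on which the function is constant along the top and the bottom, and has positive vertical derivative near the whole boundary. Change the function in the interior so that this derivative is positive everywhere.

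Now $\rho^\pm\colon C^\pm\to[0,1]$ is a fibration by circles transverse to $\cL^\pm$. It is unchanged near $\partial\Sigma^\pm$ and equals $f$ near $c$. Extend $\theta^\pm$ from a neighborhood of $\partial\Sigma^\pm$ to an angular coordinate on $C^\pm$, in such a way that $\theta^+=\theta^-$ near $c$. In these coordinates $\phi$ is the identity near $c$.

\step{Step 5: The new map.}
Keep the line field $T\cF^\pm$ outside the annuli $C^\pm$ and near $c$, and extend it over $C^\pm$, tangent to $\cL^\pm$ and transverse to the circles. By Lemma~\ref{l:foliate}, a close approximation $e^\pm$ is tangent to a foliation $\cG^\pm\supset\cL^\pm$ of $\Sigma^\pm$. Its slope $m^\pm=d\theta/d\rho$ is bounded on $C^\pm$. On $c$, the vector $\partial_\theta$ is a positive combination of $\zeta^+$ and $\zeta^-$, and $d\rho(\zeta^+)>0>d\rho(\zeta^-)$. Hence $m^-<m^+$ on a neighborhood $\{\rho\ge1-\delta\}$ of $c$.

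Define $\phi'(\rho,\theta)=(\rho,\theta+\sigma(\rho))$ beyond $c$, where $\sigma$ is non-increasing, vanishes near $1$, and satisfies
\[
\sigma'<-\sup|m^+|-\sup|m^-|\ \text{ on }(0,1-\delta],\qquad
\sigma(\rho)=n-\kappa^{-1}\log\rho\ \text{ near }0 .
\]
Such a $\sigma$ exists for every $n\in\Z$, and changing $n$ changes $\phi'$ by Dehn twists. The slope of $\phi'_*e^-$ is $m^-+\sigma'<m^+$. This proves (1) and (2).

\step{Step 6: The pattern.}
The pair $(\cG^+,\phi'\cG^-)$ also satisfies $(*)$. Indeed, every leaf beyond $c$ runs from $c$ to the end. As a point moves to the end along a leaf of $\cG^+$, the foot on $c$ of its other leaf moves strictly monotonically, and tends to $-\infty$ because $\sigma\to+\infty$. Comparing the two homeomorphisms $(*)$, we get a homeomorphism $g$ of the half-cylinder which is the identity on $c$, preserves $\cL^+$, and sends $\phi\cL^-$ to $\phi'\cL^-$. Extend it by the identity.

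Write the half-cylinder as $c\times[0,\infty)$, with $\cL^+$ a union of rays. Conjugating $g$ by a translation of length $s$, and letting $s\to\infty$, gives an isotopy from $g$ to the identity which preserves $\cL^+$. The same applies to $\phi'^{-1}g\phi$ and $\cL^-$ on $\Pout$. This proves (3).
\end{proof}

\subsection{Linearization of the vector field}
A time change supported near $\cO_*$ gives all boundary orbits period $1$ and changes no lamination. We assume that this has been done.

\begin{lem}\label{l:linear}
There are $\kappa>0$ and $C^2$ coordinates $(x,y,\theta)$ near each boundary orbit, with $P=\{y\ge x\}$, such that the following holds when $V$ is small. There are a path of blocks $(P,X_t)$ and a $C^1$-continuous path of diffeomorphisms $j_t\colon\Sigma^\pm\to\Sigma^\pm_t$ such that:
\begin{enumerate}
\item $X_t=X$ and $j_t=\mathrm{id}$ for $t=0$, and also outside $V$;
\item $X_1=\Xlin$ near $\cO_*$;
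\item the tangent lines of $j_t^{-1}\cL^\pm_t$ lie in a prescribed neighborhood of the set of tangent lines of $\cL^\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: Coordinates.}
Take $Q$ from (H2). A boundary orbit $\cO$ is a $C^2$ curve, so there are $C^2$ coordinates which straighten $\partial P$ and $\cO$, with $X=\partial_\theta$ on $\cO$. In $N|_\cO$, the direction of $\Pin$ lies in the closed cone spanned by the two separatrices bounding its quadrant. Widen this cone slightly, and take its edges as the positive $x$-axis and $y$-axis. After scaling the axes by functions of $\theta$, we have $P=\{y\ge x\}$ and $\Pin=\{x=y>0\}$. The axes are close to the stable and unstable directions, so $Q(Jv,v)$ is positive definite along $\cO$, where $J=\operatorname{diag}(-1,1)$. The derivative of $Q$ along $\Xlin$ on $\cO$ is $(\partial_\theta Q)(v)+2\kappa\,Q(Jv,v)$. Fix $\kappa$ so large that it is positive definite on all boundary orbits.

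Write $Q_\theta$ for the form at the point $\theta$ of $\cO$. The function $Q_\theta(x,y)$ then has positive derivative along both $X$ and $\Xlin$ on a punctured neighborhood of $\cO$. We take $V$ inside these neighborhoods.

\step{Step 2: The path.}
Let $\chi$ be a function of $R=\sqrt{x^2+y^2}$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ for $R\ge\epsilon$, and with $|R\chi'|\le\epsilon$. Put
\[
X_t=X+t\chi\cdot(\Xlin-X).
\]
By convexity, $X_t$ points inward on $\Pin$ and outward on $\Pout$, and it increases $Q_\theta(x,y)$ on $V\ssm\cO_*$. Since $\Xlin-X=O(R)$, we have
\[
X_t=X+O(\epsilon),\qquad DX_t=(1-t\chi)DX+t\chi D\Xlin+O(\epsilon).
\]
Identify the normal bundles of the $X_t$ with one transverse plane field. The derivative $\dot Q$ at a point depends continuously on the value and the differential of the vector field, and affinely on the differential. So for small $\epsilon$ it is positive definite on $U$ for every $X_t$. By compactness one time $T_0$ works for all these fields. The maximal invariant set of $X_t$ in $\tilde P$ therefore lies in $U$. Over this set a nonzero vector is unbounded in the future if $Q\ge0$, and in the past if $Q\le0$. It is hyperbolic by Lemma~\ref{l:criterion}.

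\step{Step 3: The separatrices still avoid $\partial P$.}
We use Wa\.zewski's argument. Since $Q_\theta(x,y)$ increases, the points of the entrance annuli of $\cO$ whose forward $X_t$-orbit stays in $V$ form two circles, one for each stable separatrix. In an entrance annulus, consider the points whose orbit meets $\partial P$ before leaving $V$, and the points whose orbit leaves $V$ without meeting $\partial P$. These are disjoint open sets. Each contains one boundary circle of the annulus, because the side annuli are unchanged. The remaining points separate the annulus, and their orbits stay in $V$ and avoid $\partial P$. So each entrance annulus contains one of the two circles, and this whole circle consists of such points.

The same holds for the unstable separatrices. Each side of $\cO$ in $\partial P\cap V$ thus lies in one quadrant of $X_t$, namely that of the side annulus which it meets. These two quadrants are opposite, so $(P,X_t)$ is a block, and the construction of Subsection~\ref{s:compact} applies to it with the same $V$.

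\step{Step 4: The laminations.}
Let $\epsilon\to0$, with arbitrary $t$. Suppose that unit vectors tangent to the stable laminations of the fields $X_t$ converge to a vector $v$ at a point $p\notin\cO_*$. Then $p\in\cW^s$. A finite segment of the orbit of $p$ eventually misses the support of $\chi$, so the inequalities \eqref{e:Qtest} pass to the limit, and $v$ is tangent to $\cW^s$. The same holds for $\cW^u$. In particular, the circles along which the separatrices of $X_t$ cut $E^\pm$ converge in the $C^1$ topology to those of $X$. They depend continuously on $t$, and $\Sigma^\pm_t$ differs from $\Sigma^\pm$ only by their position. We take for $j_t$ a $C^1$-small map supported near these circles, and (3) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:normal}}
Apply Lemma~\ref{l:twist} to $\varphi|_{\Pout}$, with any collars, and call the resulting map $\phi$. The slope $\sigma'$ of its twist tends to $-\infty$ at the ends. Hence there are thin open cone fields around $e^+$ and $e^-$, on the compact surfaces $\Sigma^\pm$, whose lines are transverse to the boundary and, through $\phi$, to each other. Choose the path of Lemma~\ref{l:linear} so that the laminations $\cK^\pm_t=j_t^{-1}\cL^\pm_t$ are tangent to these cones. By Lemma~\ref{l:foliate}, each $\cK^\pm_t$ lies in a foliation $\cG^\pm_t$ tangent to the same cones. Put $\phi_1=j_1\phi j_1^{-1}$.

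\step{The pairs $(X,\phi)$ and $(X_1,\phi_1)$ have the same pattern.}
The leaves of $\phi\cG^-_0$ spiral toward $\partial\Sigma^+$. Together with $\partial\Sigma^+$ they form a foliation $\cF$ of $\Sigma^+$, transverse to every $\cK^+_t$. Apply (H3) to arcs of $\cF$, on the successive intervals of a fine subdivision of $[0,1]$. This slides each point $p\in\cK^+_0$ along $\cF$ to a point of $\cK^+_t$, by a signed length which is continuous in $(t,p)$. The resulting map $\cK^+_0\to\cK^+_t$ is bijective, because (H3) also provides its inverse. By continuity in $t$ it preserves the order along the leaves of $\cF$.

Extend the sliding length affinely, with respect to arclength, over the arcs of $\cF$ complementary to $\cK^+_0$, which are bounded by Lemma~\ref{l:hit}. The extension is continuous off $\cK^+_0$ because the endpoints of these arcs vary continuously. It is continuous at $p\in\cK^+_0$ because, for a point close to $p$, either both endpoints are close to $p$, or one is and it carries almost all the weight. We obtain an isotopy of $\Sigma^+$ which carries $\cK^+_0$ to $\cK^+_t$ and preserves $\phi\cK^-_0$.

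In the same way, sliding along $\phi^{-1}\cG^+_1$ in $\Sigma^-$ carries $\cK^-_0$ to $\cK^-_t$ and preserves $\phi^{-1}\cK^+_1$. Transport this second isotopy to $\Pin$ by $\phi$ and perform it after the first. Composing with $j_t$ during the first isotopy and with $j_1$ during the second gives the required isotopy of $\Pin$. Exchanging the roles of the two surfaces gives the isotopy of $\Pout$.

\step{The normal form.}
It follows that $(X_1,\phi_1)$ satisfies the hypotheses of Lemma~\ref{l:twist}. Rescale $x$ and $y$ by a common constant so that $X_1=\Xlin$ for $|x|,|y|\le1$. Use as collars the transversals $\{y=1,\,x\ge0\}$ and $\{x=-1,\,y\le0\}$, with coordinates $(|xy|,\theta)$. Following the linear flow, we find that the point $(\pm e^{-r},\pm e^{-r},\theta)$ of $\partial P$ has collar coordinates
\begin{equation}\label{e:collar}
\rho^\pm=e^{-2r},\qquad\theta^\pm=\theta\pm r/\kappa .
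\end{equation}
So the map in Lemma~\ref{l:twist}(1) is exactly $(x,x,\theta)\mapsto(-x,-x,\theta)$. The diffeomorphism given by that lemma and its inverse thus extend over $\cO_*$ to a gluing map $\varphi_1$ satisfying item (1) of the proposition. A vector $v$ tangent to $\Pin$ near an end has class
\begin{equation}\label{e:class}
\kappa e^{-r}\bigl(d\theta^-(v)\,\partial_x-d\theta^+(v)\,\partial_y\bigr)
\end{equation}
in $N$. The field $e^+$ of the lemma has bounded slope $d\theta^+/d\rho$, and $\rho=e^{-\kappa(\theta^+-\theta^-)}$. So $d\theta^+/d\theta^-\to0$ on $e^+$, which means that $e^+$ tends to $\R\partial_x$. Likewise $e^-$ tends to $\R\partial_y$. This gives item (2).

\step{The isotopy class.}
Choose one component in each matched pair of components of $\partial P$. On it, $\varphi^{-1}\varphi_1$ is supported in disjoint annuli around the boundary orbits, and it preserves each oriented orbit and its two sides. After an isotopy with the same properties, it is a power of a Dehn twist on each side of each orbit. By the last assertion of Lemma~\ref{l:twist} we can choose $\varphi_1$ so that the two exponents add up to zero. Rotating the orbit along itself then cancels both twists. So $\varphi_1$ is joined to $\varphi$ by a path of gluing maps. \qed

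\section{Crossing map}\label{s:cross}

\subsection{The weighted metric and the main estimate}
From now on $(P,X,\varphi)$ is as in Proposition~\ref{p:normal}. We identify $\Pout$ with $\Pin$ by $\varphi$ and call this surface $S$. Each $v\in TS$ splits as $v^s+v^u\in e^s\oplus e^u$. The norm of $N$ induces two norms on $TS$, one from each side. They are equivalent, since $\varphi$ acts as $-1$ in the basis $(\partial_x,\partial_y)$ near $\cO_*$. We write $\|\cdot\|$ for the one from $\Pin$, and $\asymp$ for equality up to a factor bounded away from $0$ and $\infty$.

Let $r\colon S\to[1,\infty)$ be continuous and equal to $-\log|x|$ near the ends. Put
\[
|v|=\frac{e^r}{r}\bigl(\|v^s\|+\|v^u\|\bigr)\asymp\frac{e^r}{r}\|v\| .
\]
By \eqref{e:class}, near the ends we have $|v|\asymp(|d\theta^+(v)|+|d\theta^-(v)|)/r$. By \eqref{e:collar} this dominates $|dr(v)|/r$, so \emph{the metric $|\cdot|$ is complete}.

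Let $\tau(p)$ be the time at which the orbit of $p\in\Pin\ssm\Lin$ leaves $P$. The function $\tau$ is proper on $\Pin\ssm\Lin$. The \emph{crossing map} is the diffeomorphism
\[
\Gamma\colon S\ssm\Lin\to S\ssm\Lout,\qquad\Gamma(p)=X^{\tau(p)}(p).
\]

\begin{prop}\label{p:long}
Let $v\in T_pS$ and $v'=\Gamma_*v$. Uniformly as $\tau(p)\to\infty$,
\[
|v^u|+|v'^s|=o(|v|+|v'|).
\]
\end{prop}

\subsection{Growth along an orbit}

\begin{lem}\label{l:growth}
For each $\beta>0$ there are $c,\lambda>0$ such that every $v\in T\Pin$ with $\|v^u\|\ge\beta\|v\|$ satisfies
\begin{equation}\label{e:growth}
\|X^t_*v\|\ge c\,e^{\lambda(t-t')}\|X^{t'}_*v\|\qquad(0\le t'\le t\le\tau).
\end{equation}
If $v$ is based close enough to an end, then $\tau\ge r/\kappa$ and
\begin{equation}\label{e:cusp}
\|X^{r/\kappa}_*v\|\ge c\,r\,|v| .
\end{equation}
\end{lem}

\begin{proof}
The unit vectors with $\|v^u\|\ge\beta$ have compact closure in $N$, and no vector in this closure is tangent to $\cW^s$. By \eqref{e:Qtest} and compactness there are $T_1\ge T_0$ and a small $c_1>0$ such that $X^{T_1}_*v$ lies in the cone $\{Q\ge c_1\|\cdot\|^2\}$ whenever $\tau$ is large. From time $T_1$ to time $\tau-T_0$ the orbit is in $U$. There $Q-c_1\|\cdot\|^2$ increases, so the vector stays in this cone, where $Q\asymp\dot Q\asymp\|\cdot\|^2$. This gives exponential growth. Time intervals of bounded length only affect $c$, so \eqref{e:growth} follows.

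Near an end $e^s$ is close to $\R\partial_x$, so the $\partial_y$-component of $v$ is comparable to $\|v\|$. The orbit stays in the linear chart for a time $r/\kappa$, during which this component is multiplied by $e^r$. As $e^r\|v\|\asymp r|v|$, we get \eqref{e:cusp}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:long}}
First let $v\in e^u$. Lemma~\ref{l:growth} gives, with new constants,
\[
|v'|\ge c\|v'\|\ge c'\,r(p)\,e^{\lambda(\tau-r(p)/\kappa)}|v| .
\]
(Where $r(p)$ is bounded, \eqref{e:growth} suffices.) Since $r\ge1$ and $\tau-r/\kappa$ is bounded below, the factor tends to infinity with $\tau$. Moreover, by \eqref{e:growth}, any limit in $N$ of the vectors $v'/\|v'\|$ as $\tau\to\infty$ lies over $\cW^u$ and has a bounded backward orbit. It is tangent to $\cW^u$, so it belongs to $e^u$, extended by $\R\partial_y$ on $\cO_*$. Thus $|v|+|v'^s|=o(|v'|)$. By reversing time, $|v'|+|v^u|=o(|v|)$ when $v'\in e^s$.

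For large $\tau$ the lines $e^u$ and $\Gamma_*^{-1}e^s$ are therefore distinct, and any $v$ is a sum $v_1+v_2$ with $v_1\in e^u$ and $v_2'\in e^s$. Then
\[
|v^u|+|v'^s|\le|v_1|+|v_1'^s|+|v_2'|+|v_2^u|=o(|v_1'|+|v_2|).
\]
Since $|v_1'|+|v_2|\le|v|+|v'|+|v_1|+|v_2'|$, this is $o(|v|+|v'|)$. \qed

\section{Spreading the hyperbolicity}\label{s:spread}

\subsection{Statement}

\begin{prop}\label{p:spread}
There is a diffeomorphism $\tilde\Gamma\colon S\ssm\Lin\to S\ssm\Lout$, equal to $\Gamma$ outside a compact set, such that every vector $v$ and its image $v'=\tilde\Gamma_*v$ satisfy
\begin{equation}\label{e:quarter}
|v^u|+|v'^s|\le\tfrac14(|v|+|v'|).
\end{equation}
\end{prop}

\subsubsection*{Proof summary}
By Proposition~\ref{p:long} and the properness of $\tau$, the map $\Gamma$ already satisfies \eqref{e:quarter} on all but finitely many components of $S\ssm\Lin$. It is enough to treat one such component $B$, and constants may depend on it. We choose coordinates on $B$ and on $B'=\Gamma(B)$, write $\Gamma$ in cross form outside a compact set, and extend the cross form with small derivatives.

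\subsection{Coordinates on a strip}

\begin{lem}\label{l:chart}
There are $C^1$ coordinates $(a,b)\colon B\to\R\times(0,1)$ and a function $w\colon\R\to(0,1]$ such that:
\begin{enumerate}
\item $|v|\asymp|da(v)|+w(a)|db(v)|$ and $|\partial_b^u|\asymp w(a)$;
\item $|\partial_a^u|\to0$ at infinity in $B$;
\item $|\partial_a^u|\le\frac1{10}|\partial_a|$ everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a $C^1$ vector field $Y$ on $S$, defined up to sign, which is transverse to $e^s$ and equals $\pm\partial/\partial\theta^+$ in the coordinates $(\theta^+,\theta^-)$ near the ends. With $\partial\Sigma^+$, its orbits form a foliation of $\Sigma^+$. By Lemma~\ref{l:hit} they cross $B$ in bounded time. They make the path completion $\bar B$ an interval bundle, which is $\R\times[0,1]$ because $B$ is a disc. A boundary line of $\bar B$ is one side of a non-compact leaf. By completeness this leaf has a parametrization $\gamma\colon\R\to S$ with $|\dot\gamma|=1$. Let $l(a)$ be the time that $Y$ takes to cross $B$ from $\gamma(a)$, and give the coordinates $(a,b)$ to the point $Y^{b\,l(a)}(\gamma(a))$. Then
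\[
\partial_b=lY,\qquad\partial_a=Y^{bl}_*\dot\gamma+b\,\dot l\,Y .
\]
In bounded time the flow of $Y$ changes $|\cdot|$ and $r$ by bounded factors, and $Y$ is uniformly transverse to $e^s$. Since $\partial_a\in e^s$ for $b=0$ and for $b=1$, the norm $|\dot lY|$ is bounded. So (1) holds with $w$ a constant multiple of $l/(r\circ\gamma)$.

For bounded $a$, item (2) follows from continuity on $\bar B$. Let $|a_n|\to\infty$; after passing to a subsequence there are two cases. If $\gamma(a_n)$ tends to an end, the flow of $Y$ is a translation in $(\theta^+,\theta^-)$, and $e^s$ tends to a constant direction. If $\gamma(a_n)$ converges in $S$, these points lie on distinct plaques of $\Lin$ which accumulate on one plaque, so $l(a_n)\to0$. In a chart, $Y^{bl}_*$ then tends to the identity, and $e^s$ again tends to a constant direction. In both cases the condition $\partial_a\in e^s$ for $b=0,1$ forces $|\dot lY|\to0$, and (2) follows.

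Define $f$ by $\partial_a+f\partial_b\in e^s$. By (1) and (2), $wf\to0$ at infinity. So there is a smooth compactly supported $g(a,b)$ with $w|f-g|$ uniformly as small as we like. Replace $b$ by the first integral of $\partial_a+g\partial_b$ which equals $b$ for $a\ll0$. This replaces $\partial_a$ by $\partial_a+g\partial_b$ and multiplies $\partial_b$ by a factor $\asymp1$. Items (1) and (2) persist, and (3) holds.
\end{proof}

Exchanging $s$ and $u$, we get coordinates $(a',b')$ and a function $w'$ for $B'$.

\subsection{The cross form}

\begin{lem}\label{l:cross}
Regard $a'$ and $b'$ as functions on $B$, by means of $\Gamma$. The map $(a,a')\colon B\to\R^2$ is proper, and it is a diffeomorphism over the complement of a square. There we can write
\[
b=A(a,a'),\qquad b'=A'(a,a').
\]
The derivative $\partial A/\partial a'$ does not vanish, and $A(a,\cdot)$ has the limits $0$ and $1$ at the two ends of $\R$. The same holds for $A'$ as a function of $a$. Finally $w(a)|dA|$ and $w'(a')|dA'|$ tend to $0$ at infinity in $\R^2$.
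\end{lem}

\begin{proof}
We have $db(v)\,\partial_b^u=v^u-da(v)\,\partial_a^u$. By Proposition~\ref{p:long} and Lemma~\ref{l:chart}, it follows that $w|db(v)|=o(|v|+|v'|)$ at infinity in $B$. The same is true of $w'|db'(v)|$. By Lemma~\ref{l:chart}(1),
\begin{equation}\label{e:small}
w|db(v)|+w'|db'(v)|=o(|da(v)|+|da'(v)|)\qquad\text{at infinity in }B .
\end{equation}
In particular $da$ and $da'$ are independent outside a compact rectangle $K=[-R,R]\times[\delta,1-\delta]$ of $B$. So $\partial_ba'$ has a constant sign on the connected set $B\ssm K$.

We claim that $|a'|\to\infty$ as $b\to0$ or $b\to1$, for fixed $a$. Otherwise $a'$ is monotone and bounded on a vertical segment $J$ which runs to $\partial\bar B$. Then $J$ has finite length, and by \eqref{e:small} so does $\Gamma(J)$. By completeness both are relatively compact in $S$. For $v=\partial_b$ we have $v'=X^\tau_*v+d\tau(v)X$, so \eqref{e:omega} gives
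\[
d\tau(v)=\omega(v')-\omega(v)-\int_0^\tau d\omega(X,X^t_*v)\,dt .
\]
The integral is $O(\|v'\|)$ by \eqref{e:growth}. Hence $d\tau(v)=O(|v|+|v'|)$ along $J$, and $\tau$ is bounded on $J$. This contradicts the properness of $\tau$ and proves the claim.

By monotonicity the divergence is locally uniform in $a$, so $(a,a')$ is proper. Take a square $[-R',R']^2$ containing the image of $K$. A point outside this square has exactly one preimage, by monotonicity on the corresponding vertical segment. This defines $A$ and $A'$ and gives the stated properties of $A$. Those of $A'$ follow by exchanging $B$ and $B'$. The last assertion is \eqref{e:small}.
\end{proof}

\begin{lem}\label{l:flatten}
For every $\epsilon>0$ there is a $C^1$ function $\tilde A\colon\R^2\to(0,1)$, equal to $A$ outside a compact set, such that $\partial\tilde A/\partial a'\ne0$ and $w(a)|d\tilde A|\le2\epsilon$ everywhere.
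\end{lem}

\begin{proof}
We may assume that $A$ increases with $a'$. Choose $R$ such that $A$ is defined and $w|dA|\le\epsilon$ outside $[-R,R]^2$. Let $\chi(a)\in[0,1]$ be a smooth function, equal to $1$ near $[-R,R]$, supported in a compact interval $I$, and with $|\chi'|\le\epsilon$. Choose $R_1>R$ such that $A<1/4$ on $I\times(-\infty,-R_1]$ and $A>3/4$ on $I\times[R_1,\infty)$. Let $A_0=1/2+\delta a'$, where $0<\delta<\min(\epsilon,1/(8R_1))$. On $I\times\R$ put
\[
A_1=\begin{cases}
\max(A,A_0)&\text{if }a'\le-R_1,\\
A_0&\text{if }|a'|\le R_1,\\
\min(A,A_0)&\text{if }a'\ge R_1,
\end{cases}
\]
with the smoothed maximum and minimum. Then $A_1$ is $C^1$ and equals $A$ for large $|a'|$. It satisfies $\partial A_1/\partial a'>0$, so it takes values in $(0,1)$, and $w|dA_1|\le\epsilon$. The function $\tilde A=\chi A_1+(1-\chi)A$ has the required properties.
\end{proof}

\subsection{Proof of Proposition~\ref{p:spread}}
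Take $\tilde A$ from Lemma~\ref{l:flatten}, and construct $\tilde A'$ from $A'$ in the same way. The maps
\[
(a,a')\mapsto(a,\tilde A(a,a'))\in B,\qquad(a,a')\mapsto(a',\tilde A'(a,a'))\in B'
\]
are diffeomorphisms defined on $\R^2$. Let $\tilde\Gamma\colon B\to B'$ be the inverse of the first followed by the second. It equals $\Gamma$ outside a compact set. For $v'=\tilde\Gamma_*v$, Lemma~\ref{l:chart} gives
\[
|v^u|\le\tfrac1{10}|da(v)\,\partial_a|+|db(v)\,\partial_b|
\le\tfrac1{10}|v|+Cw|db(v)|
\le\tfrac1{10}|v|+C'\epsilon(|v|+|v'|),
\]
with $C$ and $C'$ independent of $\epsilon$. The symmetric bound holds for $|v'^s|$. For small $\epsilon$ their sum gives \eqref{e:quarter}. \qed

\section{The new gluing map and proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{The gluing map}
The map $\psi=\Gamma^{-1}\tilde\Gamma$ is compactly supported in finitely many components of $\Pin\ssm\Lin$. Extend it by the identity to $\Pin$. The group of compactly supported diffeomorphisms of an open disc is connected \cite{Sma}, so $\psi$ is joined to the identity by a path $\psi_t$ of such maps. Let $\varphi_t$ be $\psi_t\varphi$ on $\Pout$, its inverse on $\Pin$, and $\varphi$ on $\cO_*$. These are gluing maps. Since $\psi_t$ fixes $\Lin$, the isotopy equal to $\psi_t$ on $\Pin$ and to the identity on $\Pout$ shows that $(P,X,\varphi_1)$ is strongly isotopic to $(P,X,\varphi)$.

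Put $M=P/\varphi_1$. Near $\cO_*$ the map $\varphi_1$ is the restriction of $(x,y,\theta)\mapsto(-x,-y,\theta)$, which preserves $\Xlin$. So the two halves of matched linear charts form one chart of $M$. With flow boxes across $S$ and charts in the interior of $P$, we get a $C^1$ atlas in which the induced flow is $C^1$. A $C^1$ flow on a closed manifold is $C^1$-conjugate to the flow of a $C^1$ vector field \cite{Har}. Thus $X$ induces a $C^1$ vector field $Z$ for a compatible smooth structure on $M$.

\subsection{The Anosov property}
We record the successive exits of an orbit of $Z$ through $S=\Pout$. An orbit which exits at $p$ enters again at $\psi(p)$. If $p\notin\Lin$, its next exit is $\Gamma\psi(p)=\tilde\Gamma(p)$. If $p\in\Lin$, then $\psi$ is the identity near $p$, and the orbit stays in $\cW^s$ from then on.

For $v\in TS$ put $q(v)=|v^u|-|v^s|$. Since $|v|=|v^s|+|v^u|$, inequality \eqref{e:quarter} says exactly that
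\begin{equation}\label{e:lyap}
q(v')-q(v)\ge\tfrac12(|v|+|v'|),\qquad v'=\tilde\Gamma_*v .
\end{equation}

Let $v_0\ne0$ satisfy $q(v_0)\ge0$. We claim that its forward orbit in $TM/\R Z$ is unbounded. Let $v_n=\tilde\Gamma^n_*v_0$, as long as this is defined. By \eqref{e:lyap} we have $q(v_n)\ge0$, so $\|v_n^u\|\ge\frac12\|v_n\|$.
\begin{itemize}
\item If the sequence stops, its last vector is based on $\Lin$ and does not belong to $e^s$. Its forward orbit is unbounded by (H1).
\item Otherwise \eqref{e:lyap} gives $q(v_1)>0$ and $q(v_{n+1})\ge\frac32q(v_n)$, so $|v_n|\to\infty$. Away from the ends $\|v_n\|\asymp|v_n|$. Near the ends $\psi$ is the identity, and by \eqref{e:cusp} a forward image of $v_n$ has norm at least $c|v_n|$.
\end{itemize}
This proves the claim. By reversing time, a nonzero vector with $q\le0$ has an unbounded backward orbit.

The hypotheses of Lemma~\ref{l:criterion} therefore hold along every orbit of $Z$ which meets $S$. The other orbits come from $\Lambda$, where these hypotheses hold by hyperbolicity. So $M$ is a hyperbolic set, and $Z$ is Anosov. Together with Proposition~\ref{p:normal}, this proves Theorem~\ref{t:main}. \qed

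\end{document}
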